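\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\St}{\mathbb S}
\newcommand{\CL}{\mathcal C(L)}
\numberwithin{equation}{section}

\begin{document}

\title[Interpolation of large Bergman spaces]{Complex interpolation of large weighted Bergman spaces and the Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the complex interpolation spaces between two large Bergman spaces with different weights, for all exponents and for a class of non-radial log-concave weights in any dimension. They are again Bergman spaces, and the weight solves a homogeneous complex Monge--Amp\`ere equation. We also characterize the couples that obey the Stein--Weiss formula, and we treat weighted Fock spaces.
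\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded convex domain containing the origin, and let $dV$ be Lebesgue measure. The main example is the unit disk $\D$. Given a weight $\omega=e^{-2\varphi}$ and $1\le p\le\infty$, let $A^p_\varphi$ be the space of holomorphic functions $f$ on $\Omega$ with
\[
\|f\|_{A^p_\varphi}=\|fe^{-\varphi}\|_{L^p(\Omega,dV)}<\infty .
\]
In the customary notation this is the Bergman space $A^p(\omega^{p/2})$. We are interested in large Bergman spaces, such as those induced by
\begin{equation}\label{Exp}
\omega(z)=\exp\left(\frac{-a(z)}{(1-|z|^2)^\alpha}\right),\qquad \alpha>0,
\end{equation}
where $a$ is positive and $C^2$ on the closed disk or ball.

For a class of large weights on $\D$, Arroussi and Pau \cite{AP} proved that the Bergman projection is bounded on $L^p(\omega^{p/2})$; see also \cite{CP,HLS}. They deduced that the spaces $A^p_\varphi$, with $\varphi$ fixed, form a complex interpolation scale. This leaves open what happens when the weight changes:
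\[
\text{what is }\ [A^{p_0}_{\varphi_0},A^{p_1}_{\varphi_1}]_\theta\ \text{ when }\varphi_0\ne\varphi_1\,?
\]
The question already arises for the couple $A^{p_0}(\omega),A^{p_1}(\omega)$ with a single exponential weight $\omega$. For Lebesgue spaces the Stein--Weiss theorem gives the weight $(1-\theta)\varphi_0+\theta\varphi_1$. The same answer holds for Bergman spaces when one projection is bounded at both ends, as in \cite{ZZ,DHWW}. For large weights this answer is in general false.

Our main result (Theorem \ref{Main}) settles the question for a class $\CL$ of convex functions. Let $\St=\{0<\Re\zeta<1\}$, let $m_\sigma$ be harmonic measure on $\partial\St$ at $\sigma\in\St$, and put
\begin{equation}\label{Geo}
\varphi_\theta(z)=\inf\Big\{\int_{\partial\St}\varphi_{\Re\zeta}(g(\zeta))\,dm_\theta(\zeta):\ g:\St\to\Omega\text{ holomorphic},\ g(\theta)=z\Big\}.
\end{equation}
This is the geodesic from $\varphi_0$ to $\varphi_1$ in the sense of Mabuchi and Semmes: the function $\varphi_{\Re\zeta}(z)$ solves the homogeneous complex Monge--Amp\`ere equation on $\St\times\Omega$. We prove that, with equivalent norms,
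\begin{equation}\label{Formula}
[A^{p_0}_{\varphi_0},A^{p_1}_{\varphi_1}]_\theta=A^p_{\varphi_\theta},\qquad \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},
\end{equation}
for all $1\le p_0,p_1\le\infty$. (If $p=\infty$ we use Calder\'on's upper method.) Any two weights \eqref{Exp} with the same $\alpha$ are allowed, as are their analogues on strongly convex domains. For instance, if $\omega=\exp(-1/(1-|z|^2))$ and $p_0\neq p_1$ are finite, then
\[
[A^{p_0}(\omega),A^{p_1}(\omega)]_\theta=A^p(\omega^s),\qquad s=p\Big(\frac{1-\theta}{\sqrt{p_0}}+\frac{\theta}{\sqrt{p_1}}\Big)^2<1 .
\]

We then show that the Stein--Weiss formula holds exactly when $\varphi_1-\varphi_0$ satisfies a Bloch type condition (Theorem \ref{SW}). This is the counterpart of the BMO theorem of Cwikel, McCarthy and Wolff \cite{CMW} for weighted Hardy spaces. We also prove \eqref{Formula} for Fock spaces with uniformly convex weights (Theorem \ref{Fock}).

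The link between interpolation of norms and the Monge--Amp\`ere equation goes back to Rochberg \cite{Ro} and Semmes \cite{Se}. The earlier cases of \eqref{Formula} with a nonlinear geodesic that we know of concern quadratic weights, treated by Janson, Peetre and Rochberg \cite{JPR} and by Peetre, Thangavelu and Wallin \cite{PTW}. On compact K\"ahler manifolds there are asymptotic versions for $L^2$ norms on sections of the $k$-th power of a line bundle \cite{PS,Be1,DW,Fi}. They allow general plurisubharmonic weights, but lose factors that are unbounded in $k$. There the curvature inequalities of Berndtsson \cite[Theorems 2.1 and 3.1]{Be1} give uniform bounds for $p_0=p_1=2$ if the geodesic is assumed to be smooth and nondegenerate. We make no assumption on the geodesic, and we allow all exponents.

The proof uses no common projection. We write $f$ as a superposition of localized kernels, and move each kernel along the extremal disk of \eqref{Geo} through its center. The extremal disks for convex data and their dual disks come from Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR}. The invariance of the Monge--Amp\`ere measure along the disks is due, in the smooth case, to Semmes \cite{Se} and Donaldson \cite{Do}. We prove the versions that we need. The key estimate is that the gradient of the weight stays essentially of constant size along each disk (Lemma \ref{Sector}). It makes the geodesic nondegenerate up to $\partial\Omega$, and it keeps the kernels localized. For lower bounds on geodesics in the compact case, see \cite{Hu}.

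We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the variables involved, and $X\asymp Y$ if also $Y\lesssim X$. For $h,k\in\C^n$, $h\cdot k=\sum h_jk_j$.

\section{Preliminaries}

This section introduces the weights and their local geometry. Fix an unbounded nondecreasing function $L:[1,\infty)\to[1,\infty)$ with $L(1)=1$ and $L(t)/t$ nonincreasing. For a real $C^1$ function $\varphi$ on $\Omega$ put
\[
\xi=2\partial\varphi,\qquad t=1+|\xi|,\qquad \ell=L(t),\qquad v=\ell/t^{n+1}.
\]
Thus $d\varphi(z)h=\Re(\xi(z)\cdot h)$. We use two norms on $\C^n$,
\[
[h]_z^2=t(z)|h|^2+\frac{(\Re\xi(z)\cdot h)^2}{\ell(z)},\qquad |h|_z^2=t(z)|h|^2+\frac{|\xi(z)\cdot h|^2}{\ell(z)},
\]
and we write
\[
D(w,z)=\varphi(w)-\varphi(z)-\Re\xi(z)\cdot(w-z).
\]
Subscripts will indicate the weight when needed.

\begin{Definition}
A function $\varphi\in C^{1,1}_{\rm loc}(\Omega)$ belongs to $\CL$ if it tends to $+\infty$ at $\partial\Omega$ and its real Hessian satisfies
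\begin{equation}\label{Class}
[h]_z^2\lesssim\nabla^2\varphi(z)[h,h]\lesssim|h|_z^2\qquad\text{for a.e. }z\in\Omega\text{ and all }h\in\C^n .
\end{equation}
\end{Definition}

Changing $\varphi_0,\varphi_1$ by bounded functions changes $\varphi_\theta$ by a bounded function, and does not affect \eqref{Formula}. So it is enough that \eqref{Class} hold near $\partial\Omega$: one smooths $\varphi$ on a compact set and adds a large multiple of $|z|^2$. The following examples are understood in this sense.

A radial function on the disk or the ball is in $\CL$ when $\varphi''\asymp(\varphi')^2/L(\varphi')$ near $r=1$. This covers
\[
\varphi=(1-r)^{-\alpha},\qquad \varphi=\exp\frac1{1-r},\qquad \varphi=\Big(\log\frac1{1-r}\Big)^{\beta},\quad\beta>1,
\]
with $L\asymp t^{\alpha/(\alpha+1)}$, $L\asymp t/\log^2t$ and $L\asymp\log^{\beta-1}t$ for large $t$.

For non-radial examples, let
\begin{equation}\label{Strong}
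\Omega=\{\rho>0\},\qquad \rho\in C^2(\C^n),\qquad \nabla^2\rho\le-cI\ \text{ on }\overline\Omega,
\end{equation}
and let $a\in C^2(\overline\Omega)$ be positive. Then $\varphi=a\rho^{-\alpha}=\tilde\rho^{-\alpha}$, where $\tilde\rho=a^{-1/\alpha}\rho$. Near $\partial\Omega$ we have $-\nabla^2\tilde\rho[h,h]\ge c|h|^2-C(d\tilde\rho\,h)^2$, and hence
\[
\nabla^2\varphi[h,h]\asymp\rho^{-\alpha-1}|h|^2+\rho^{-\alpha-2}(d\tilde\rho\,h)^2 .
\]
So $\varphi\in\CL$ with $L=t^{\alpha/(\alpha+1)}$.

Let $\varphi\in\CL$. Its complex Hessian is comparable to $|h|_z^2$, and the unit ball of $|\cdot|_z$ has volume comparable to $v(z)$. Hence
\begin{equation}\label{MA}
d\mu:=\det(\varphi_{j\bar k})\,dV\asymp dV/v .
\end{equation}
For $n=1$ we have $v\asymp\tau^2$, where $\tau=(\Delta\varphi)^{-1/2}$ is the local radius of \cite{AP}.

Convexity gives $t\to\infty$ at $\partial\Omega$. Comparing $\varphi$ with its tangent plane on a small ball around $w$, we also find $r_w,C_w>0$ with
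\begin{equation}\label{Coercive}
\Re\xi(z)\cdot(z-w)\ge r_w|\xi(z)|+\varphi(z)-C_w,\qquad z\in\Omega .
\end{equation}
Finally, $\varphi(rz)\le\varphi(z)+C(1-r)$ for $0<r<1$. Therefore the dilations $f_r(z)=f(rz)$ satisfy
\begin{equation}\label{Dil}
\|f_r\|_{A^p_\varphi}\le e^{C(1-r)}r^{-2n}\|f\|_{A^p_\varphi},
\end{equation}
and $f_r\to f$ in norm if $p<\infty$.

The constants in the next lemma, and in Lemmas \ref{Schur} and \ref{Local}, depend on $\varphi$ only through the constants in \eqref{Class}. Let $\Gamma(z,w)\ge1$ be the least number such that $\Gamma^{-1}|k|_z\le|k|_w\le\Gamma|k|_z$ for all $k$.

\begin{lemma}\label{Geom}
Let $\varphi\in\CL$ and $z\in\Omega$. Write $w=z+h$ and $D=D(w,z)$.
\begin{itemize}
\item[(a)] There is $\delta\in(0,1)$ such that $|h|_z\le\delta$ implies $w\in\Omega$, $t(w)\asymp t(z)$, $\Gamma(z,w)\lesssim1$, $D\lesssim|h|_z^2$, and $|(\xi(w)-\xi(z))\cdot k|\lesssim|k|_z$ for all $k$.
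\item[(b)] For all $w\in\Omega$,
\[
|\Re\xi(z)\cdot h|\lesssim\sqrt{\ell(z)D}+D,\qquad t(z)|h|^2\lesssim De^{C\sqrt D}.
\]
\item[(c)] For each $N$ and all $w\in\Omega$, $\Gamma(z,w)^N\le C_Ne^{D/4}(1+|h|_z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $z_s=z+sh$ and $u(s)=\varphi(z_s)$, so that $D=\int_0^1(1-s)u''\,ds$. By continuity it suffices to consider segments along which $\varphi$ is twice differentiable and satisfies \eqref{Class} for a.e.\ $s$. The Cauchy--Schwarz inequality for the Hessian gives
\begin{equation}\label{Der1}
\Big|\frac d{ds}\,\xi(z_s)\cdot k\Big|\lesssim\sqrt{u''}\,|k|_{z_s}.
\end{equation}
Since $\ell\le t$, we have $|k|_z\lesssim t|k|/\sqrt\ell$. Also $|(\log\ell)'|\le|(\log t)'|$. It follows that
\begin{equation}\label{Der2}
|(\log t(z_s))'|+|(\log\ell(z_s))'|+|(\log|k|_{z_s})'|\lesssim\sqrt{u''/\ell(z_s)} .
\end{equation}

(a) Since $\sqrt{u''}\lesssim|h|_{z_s}$, \eqref{Der2} shows that $1/|h|_{z_s}$ is uniformly Lipschitz in $s$. For small $\delta$ we get $|h|_{z_s}\le2|h|_z$ as long as $s\le1$ and $z_s\in\Omega$. Then $t(z_s)\asymp t(z)$, so the segment does not reach $\partial\Omega$. The other claims follow from \eqref{Der1} and \eqref{Der2}.

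(b) We have $\int_0^{1/2}u''\le2D$ and $\int_0^{1/2}\sqrt{u''}\le\sqrt D$. By \eqref{Der2}, for $s\le1/2$,
\[
t(z_s)\ge t(z)e^{-C\sqrt D},\qquad \sqrt{\ell(z_s)}\le\sqrt{\ell(z)}+C\sqrt D .
\]
Now integrate the inequality $u''\gtrsim t(z_s)|h|^2+(u')^2/\ell(z_s)$ over $[0,1/2]$. This gives the second estimate, and also $\int_0^{1/2}(u')^2\lesssim(\ell(z)+D)D$. The first estimate follows because $|u'(s)-u'(0)|\le2D$.

(c) By \eqref{Der2}, $\log\Gamma\lesssim\int_0^1\sqrt{u''/\ell}\,ds$. Fix $\varepsilon>0$ and put $x=\delta/(1+|h|_w)$. Where $\ell\le\varepsilon^{-2}$, both $t$ and $u''$ are bounded by a constant $C_\varepsilon$. The interval $[1-x,1]$ contributes $O(1)$, by (a) applied at $w$. The rest contributes at most
\[
\varepsilon\int_0^{1-x}\sqrt{u''}\,ds\le\varepsilon\sqrt{D\log(1/x)} .
\]
Since $1+|h|_w\le\Gamma(1+|h|_z)$, we obtain
\[
\log\Gamma\le C_\varepsilon+C\varepsilon\big(D+\log(1+|h|_z)+\log\Gamma\big),
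\]
and it remains to choose $\varepsilon$ small.
\end{proof}

Apply the mean value inequality to $f(w)e^{-\xi(z)\cdot(w-z)}$ on the ball $|w-z|_z\le\delta$. By (a), this gives
\begin{equation}\label{Point}
|f(z)|e^{-\varphi(z)}\lesssim v(z)^{-1/p}\|f\|_{A^p_\varphi}.
\end{equation}

We need two known results. The first is the weighted formula of \cite{BA}, with the Bochner--Martinelli section, applied to $\chi f$. It passes from smooth to Lipschitz data by mollification.

\begin{otherth}[Berndtsson--Andersson]\label{BAth}
Let $f$ be holomorphic in $\Omega$, let $Q:\Omega\to\C^n$ be locally Lipschitz, and let $\chi$ be Lipschitz, compactly supported in $\Omega$ and equal to $1$ near $w$. Then
\[
f(w)=\frac1{\pi^n}\int\chi(z)f(z)\,e^{Q(z)\cdot(w-z)}\det\Big(\frac{\partial Q_j}{\partial\bar z_k}\Big)dV(z)+R,
\]
where
\[
|R|\le C_n\sum_{k=0}^{n-1}\int|\nabla\chi|\,\big|fe^{Q\cdot(w-z)}\big|\,|\nabla Q|^k|z-w|^{2k+1-2n}\,dV(z).
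\]
\end{otherth}

Recall from \cite{BL} the upper space $[X_0,X_1]^\theta$ of a Banach couple. It consists of the derivatives $G'(\theta)$, where $G:\overline\St\to X_0+X_1$ is continuous, holomorphic in $\St$, of at most linear growth, and
\[
\|G(j+iy)-G(j+iy')\|_{X_j}\le M|y-y'|,\qquad j=0,1 .
\]
The norm is the infimum of $M$.

\begin{otherth}[Calder\'on, Bergh \cite{Bergh,BL}]\label{CB}
The space $[X_0,X_1]_\theta$ is the closure of $X_0\cap X_1$ in $[X_0,X_1]^\theta$, with the same norm. The two spaces coincide if $X_0$ or $X_1$ is reflexive.
\end{otherth}

\section{Localized reproducing kernels}

The exponential $e^{\varphi(z)+\xi(z)\cdot(w-z)}$ is too spread out along the level sets of $\varphi$ to be useful in $L^p$. We localize it by a factor that still depends holomorphically on $\xi$ and $z$. Throughout this section $\varphi\in\CL$, $M=2n+2$, and
\[
k(w,z)=e^{-D(w,z)/4}(1+|w-z|_z)^{-M}.
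\]

\begin{lemma}\label{Schur}
The operator $TU(w)=\int k(w,z)U(z)\,d\mu(z)$ is bounded on $L^q(dV)$, uniformly for $1\le q\le\infty$.
\end{lemma}

\begin{proof}
A linear change of variables gives $\int k(w,z)\,dV(w)\lesssim v(z)$. By \eqref{MA}, this settles $q=1$. Next, $1/v(z)\lesssim\Gamma^{2n}/v(w)$ and $1+|h|_w\le\Gamma(1+|h|_z)$. Lemma \ref{Geom}(c), with $N=4n+1$, then yields
\[
\int k(w,z)\,d\mu(z)\lesssim\frac1{v(w)}\int\frac{dV(z)}{(1+|w-z|_w)^{2n+1}}\lesssim1 .
\]
This settles $q=\infty$, and interpolation gives the rest.
\end{proof}

Fix $b\in C_c^\infty(-1,1)$ with $\int b=1$, and set
\[
B_j(\lambda)=\int s^jb(s)e^{s\lambda}\,ds,\qquad 0\le j\le n .
\]
Integration by parts gives $|B_j(\lambda)|\lesssim e^{|\Re\lambda|}(1+|\lambda|)^{-M}$.

\begin{lemma}\label{Local}
There is $a_*\in(0,1)$ with the following property. If $0<a\le a_*$, $\lambda=\xi(z)\cdot(w-z)$ and $x=a^2\ell(z)$, then
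\[
\big|e^{\varphi(z)+\lambda}B_j(a\lambda)\big|\,e^{-\varphi(w)}\lesssim e^{C(x+1/x)}\,k(w,z).
\]
\end{lemma}

\begin{proof}
The left side equals $e^{-D}|B_j(a\lambda)|$. By Lemma \ref{Geom}(b), $a|\Re\lambda|\le D/2+Cx$ if $a_*$ is small, and $(1+\sqrt{t(z)}\,|w-z|)^M\lesssim e^{D/4}$. It remains to note that
\[
1+|w-z|_z\le\big(1+\sqrt{t(z)}\,|w-z|\big)(1+x^{-1/2})(1+a|\lambda|).\qedhere
\]
\end{proof}

\begin{proposition}\label{Repr}
Let $a(z)=a_*\ell(z)^{-1/2}$. There are bounded functions $c_0,\dots,c_n$ such that, for $1\le p\le\infty$ and $f\in A^p_\varphi$,
\[
f(w)=\sum_{j=0}^n\int f(z)\,e^{\xi(z)\cdot(w-z)}B_j\big(a(z)\,\xi(z)\cdot(w-z)\big)\,c_j(z)\,d\mu(z).
\]
\end{proposition}

\begin{proof}
Fix $w$ and $|s|\le1$. We apply Theorem \ref{BAth} with $Q=(1+sa)\xi$ and $\chi=\chi_0(\varphi-R)$, where $\chi_0$ is a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then $|\nabla\chi|\lesssim t$ and $|\nabla Q|\lesssim t^2$. Since $a\to0$ at $\partial\Omega$, \eqref{Coercive} and \eqref{Point} show that $|fe^{Q\cdot(w-z)}|\lesssim e^{-r_wt/2}$, uniformly in $s$. Letting $R\to\infty$ we obtain
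\[
f(w)=\frac1{\pi^n}\int f(z)\,e^{(1+sa)\xi\cdot(w-z)}\det\Big(\frac{\partial Q_j}{\partial\bar z_k}\Big)dV(z).
\]
By \eqref{Der1} and \eqref{Der2}, the derivative of $Q\cdot h$ in a direction $k$ is $O(|h|_z|k|_z)$. Computing in a basis orthonormal for $|\cdot|_z$, we see that the determinant is $O(1/v)$. It is a polynomial in $s$ of degree at most $n$, so its coefficients are $O(1/v)$ too. Now multiply by $b(s)$, integrate in $s$, and use \eqref{MA}.
\end{proof}

\section{The Monge--Amp\`ere geodesic}\label{SecGeo}

Fix $\varphi_0,\varphi_1\in\CL$, and extend them by $+\infty$ outside $\Omega$. For $\zeta\in\partial\St$ write $\Phi_\zeta=\varphi_{\Re\zeta}$. For $\sigma\in\St$, define $\Phi_\sigma$ by \eqref{Geo} with $\sigma$ in place of $\theta$. It depends only on $\Re\sigma$, and $\Phi_\theta=\varphi_\theta$. The symbols $\xi_\sigma$, $D_\sigma$, $\mu_\sigma$, etc.\ refer to $\Phi_\sigma$. Hardy spaces on $\St$ are taken with respect to harmonic measure. The aim of this section is the following result, together with a description of the extremal disks.

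\begin{theorem}\label{Closed}
The functions $\Phi_\sigma$ belong to $\CL$, with constants in \eqref{Class} independent of $\sigma$. As $\Re\sigma\to j\in\{0,1\}$, they converge to $\varphi_j$ locally uniformly, together with their gradients.
\end{theorem}

Two lemmas come first. A \emph{leaf} is a pair of maps $g\in H^\infty(\St,\C^n)$ and $\eta\in H^1(\St,\C^n)$ such that $g(\zeta)\in\Omega$ and $\eta(\zeta)=\xi_\zeta(g(\zeta))$ for a.e.\ $\zeta\in\partial\St$. By convexity, $g(\St)\subset\Omega$ and $\Phi_\zeta(g(\zeta))$ is integrable.

\begin{lemma}\label{Leaves}
For each $\sigma\in\St$ and $z\in\Omega$ there is a unique leaf with $g(\sigma)=z$. For every leaf and every $\sigma\in\St$,
\begin{equation}\label{Harm}
\Phi_\sigma(g(\sigma))=\int\Phi_\zeta(g(\zeta))\,dm_\sigma .
\end{equation}
If $\tilde g:\St\to\Omega$ is holomorphic and $\tilde g(\sigma)=w$, then
\begin{equation}\label{Breg}
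\Phi_\sigma(w)-\Phi_\sigma(g(\sigma))-\Re\eta(\sigma)\cdot(w-g(\sigma))\le\int D_\zeta(\tilde g,g)\,dm_\sigma,
\end{equation}
with equality when $\tilde g$ belongs to a leaf.
\end{lemma}

\begin{proof}
The maps with $g(\sigma)=z$ and boundary values in $\overline\Omega$ form a weakly compact convex subset of $H^2$. The functional $\int\Phi_\zeta(g)\,dm_\sigma$ is convex and lower semicontinuous there, and finite at $g\equiv z$. Let $g$ be a minimizer, and define $\eta=\xi_\zeta(g)$ on $\partial\St$.

Compare $g$ with $g+\varepsilon(z-g)$ and let $\varepsilon\downarrow0$. Monotone convergence gives $\int\Re\eta\cdot(g-z)\,dm_\sigma\le0$, so $\eta\in L^1$ by \eqref{Coercive}. Hence there is an outer function $O$ with $|O|=1/(1+|\eta|)$ on $\partial\St$. Let $k\in H^\infty(\St,\C^n)$ vanish at $\sigma$. By Lemma \ref{Geom}(a), $g+\varepsilon Ok$ is a competitor for small complex $\varepsilon$. The functional changes by
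\[
\Re\Big(\varepsilon\int O\eta\cdot k\,dm_\sigma\Big)+O(|\varepsilon|^2),
\]
so this integral vanishes for all such $k$. Thus $O\eta\in H^\infty$. Then $\eta$ is in the Smirnov class and in $L^1$, hence in $H^1$. So $(g,\eta)$ is a leaf.

Now take any leaf, any $\sigma$, and any $\tilde g$. Since $\eta\cdot(\tilde g-g)\in H^1$,
\[
\int\Phi_\zeta(\tilde g)\,dm_\sigma=\int\Phi_\zeta(g)\,dm_\sigma+\Re\eta(\sigma)\cdot(\tilde g(\sigma)-g(\sigma))+\int D_\zeta(\tilde g,g)\,dm_\sigma .
\]
As $D_\zeta>0$ off the diagonal, $g$ is the unique minimizer among maps with its value at $\sigma$. All the assertions follow.
\end{proof}

\begin{lemma}\label{Sector}
There is a constant $C_1$ such that, for every leaf, the function $W=\eta\cdot g+C_1$ satisfies
\[
\Re W\asymp|W|\asymp1+|\eta|
\]
in $\St$ and a.e.\ on $\partial\St$. Moreover, for every $\sigma\in\St$,
\begin{equation}\label{Kappa}
\int\kappa\,dm_\sigma\lesssim1,\qquad\text{where}\quad\kappa(\zeta)=\frac{1+|\eta(\zeta)|}{1+|\eta(\sigma)|}+\frac{1+|\eta(\sigma)|}{1+|\eta(\zeta)|}.
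\end{equation}
The constants do not depend on the leaf or on $\sigma$.
\end{lemma}

\begin{proof}
The bound $|W|\lesssim1+|\eta|$ holds because $\Omega$ is bounded. On $\partial\St$, \eqref{Coercive} with $w=0$ gives $\Re W\gtrsim1+|\eta|$ for large $C_1$. Since $W\in H^1$,
\[
1+|\eta(\sigma)|\le\int(1+|\eta|)\,dm_\sigma\lesssim\Re W(\sigma)\le|W(\sigma)|\lesssim1+|\eta(\sigma)| .
\]
This proves the first claim and half of \eqref{Kappa}. For the other half, apply the mean value property to the bounded function $1/W$, whose real part is comparable to $1/(1+|\eta|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Closed}]
Fix $\sigma$ and $z$, and take the leaf with $g(\sigma)=z$. Put
\[
t_*=1+|\eta(\sigma)|,\qquad \ell_*=L(t_*),\qquad |e|_*^2=t_*|e|^2+|\eta(\sigma)\cdot e|^2/\ell_* .
\]
The ratio $L(1+|\eta|)/\ell_*$ lies between $1/\kappa$ and $\kappa$. By the equality case of \eqref{Breg}, $\eta(\sigma)$ is a subgradient of $\Phi_\sigma$ at $z$. In particular $\Phi_\sigma$ is convex.

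\emph{Upper bound.} Given $e\in\C^n$, define
\[
h_0=e-\frac{(\eta-\eta(\sigma))\cdot e}{W}\,g,\qquad h=\Big(\frac{4W\,W(\sigma)}{(W+W(\sigma))^2}\Big)^2h_0 .
\]
Then $h(\sigma)=e$, and
\[
\eta\cdot h_0=\eta(\sigma)\cdot e+C_1\,\frac{(\eta-\eta(\sigma))\cdot e}{W}.
\]
By Lemma \ref{Sector}, $|h_0|\lesssim\kappa|e|$ and $|\eta\cdot h_0|\le|\eta(\sigma)\cdot e|+C\kappa|e|$. The scalar factor in $h$ has modulus comparable to $\kappa^{-2}$. Thus $h$ is bounded, and on $\partial\St$ we have $|h|_g\lesssim|e|_*$ for the norm attached to $\Phi_\zeta$. If $|e|_*$ is less than a small constant, Lemma \ref{Geom}(a) and \eqref{Breg} with $\tilde g=g+h$ give
\[
0\le\Phi_\sigma(z+e)-\Phi_\sigma(z)-\Re\eta(\sigma)\cdot e\lesssim|e|_*^2 .
\]
Therefore $\Phi_\sigma\in C^{1,1}_{\rm loc}$, the upper bound in \eqref{Class} holds, and
\begin{equation}\label{Grad}
\xi_\sigma(g(\sigma))=\eta(\sigma).
\end{equation}

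\emph{Lower bound.} Let $\tilde g$ belong to the leaf with $\tilde g(\sigma)=z+e$, and put
\[
D=D_\sigma(z+e,z)=\int D_\zeta(\tilde g,g)\,dm_\sigma .
\]
Lemma \ref{Geom}(b), the Cauchy--Schwarz inequality and \eqref{Kappa} yield
\[
|\Re\eta(\sigma)\cdot e|\le\int|\Re\eta\cdot(\tilde g-g)|\,dm_\sigma\lesssim\sqrt{\ell_*D}+D .
\]
The same lemma, Jensen's inequality and \eqref{Kappa} give
\[
\log|e|^2\le\int\log|\tilde g-g|^2\,dm_\sigma\le C+\log D+C\sqrt D-\log t_* .
\]
Hence $[e]_z^2\lesssim D$ when $D\le1$. Letting $e\to0$ gives the lower bound in \eqref{Class}.

\emph{Boundary behavior.} The distance $d$ to $\partial\Omega$ is concave on $\Omega$, so $\int d(g)\,dm_\sigma\le d(z)$. By \eqref{Harm}, $\Phi_\sigma(z)\to\infty$ as $z\to\partial\Omega$.

Constant disks show that $\varphi_\theta\le(1-\theta)\varphi_0+\theta\varphi_1$. On the other hand, the tangent plane of $\varphi_0$ at $z$ lies below $\varphi_0$ and below $\varphi_1+C_z$, with $C_z$ locally bounded. Integrating it along a disk gives $\varphi_\theta(z)\ge\varphi_0(z)-\theta C_z$. So $\varphi_\theta\to\varphi_0$ locally uniformly as $\theta\to0$, and the gradients converge by convexity. The case $\theta\to1$ is symmetric.
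\end{proof}

Fix $0<\theta<1$, and let $(g_z,\eta_z)$ be the leaf with $g_z(\theta)=z$. By \eqref{Harm}, there is a holomorphic function $S_z$ on $\St$ with
\[
\Re S_z(\sigma)=\Phi_\sigma(g_z(\sigma)),\qquad S_z(\theta)=\varphi_\theta(z).
\]
The pluriharmonic function $\Re\big(S_z(\sigma)+\eta_z(\sigma)\cdot(w-g_z(\sigma))\big)$ lies below $\Phi_\sigma(w)$, and touches it along the leaf. As in \cite{BCKR}, it follows that $\Phi$ is a maximal plurisubharmonic function, that is, a solution of the homogeneous Monge--Amp\`ere equation. We will work only with the leaves.

By Lemma \ref{Leaves}, the map $G_\sigma(z)=g_z(\sigma)$ is a bijection of $\Omega$ for each $\sigma\in\St$. By Fubini's theorem, for a.e.\ $\zeta\in\partial\St$ the boundary value $G_\zeta(z)\in\Omega$ exists for a.e.\ $z$.

\begin{lemma}\label{Flow}
For $\sigma\in\St$, the map $G_\sigma$ carries $\mu_\theta$ to $\mu_\sigma$. For a.e.\ $\zeta\in\partial\St$, the image of $\mu_\theta$ under $G_\zeta$ is at most $C\mu_\zeta$.
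\end{lemma}

\begin{proof}
By the equality case of \eqref{Breg}, $D_\sigma(G_\sigma z',G_\sigma z)$ is a nonnegative harmonic function of $\sigma$. So is $\Re W(\sigma)\asymp t_\sigma(G_\sigma z)$. By Harnack's inequality, both are comparable with their values at $\theta$ when $\sigma$ stays in a compact subset of $\St$. Theorem \ref{Closed} and Lemma \ref{Geom}(a) give $|w-z|^2\lesssim D_\sigma(w,z)$ everywhere, and the reverse inequality locally. Hence $G_\sigma$ is locally bi-Lipschitz. By \eqref{Grad}, the map $z\mapsto(g_z(\sigma),\eta_z(\sigma))$ is locally Lipschitz, locally uniformly in $\sigma$.

Apply Rademacher's theorem for $\sigma$ in a countable dense set, and then Vitali's theorem. For a.e.\ $z$, the partial derivatives in $z$ of this map exist for all $\sigma$ and are holomorphic in $\sigma$. Define $J$ by
\[
d\eta_1\wedge dg_1\wedge\dots\wedge d\eta_n\wedge dg_n=(4i)^nJ(\sigma,z)\,dV(z),
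\]
where the indices denote components and $d$ acts on $z$. Then $J$ is holomorphic in $\sigma$. For each $\sigma$, \eqref{Grad} and the chain rule show that, for a.e.\ $z$,
\[
J(\sigma,z)=\det\big((\Phi_\sigma)_{j\bar k}\big)(G_\sigma z)\cdot\operatorname{Jac}_{\mathbb R}G_\sigma(z).
\]
This is real. So, for a.e.\ $z$, $J(\cdot,z)$ is real on a dense set, and is therefore constant. The first claim now follows by a change of variables.

For the second, let $U\ge0$ be continuous with compact support in $\Omega$, and let $\sigma\to\zeta$ horizontally. By Fatou's lemma, \eqref{MA} and Theorem \ref{Closed},
\[
\int U\circ G_\zeta\,d\mu_\theta\le\liminf\int U\,d\mu_\sigma\lesssim\int U\,d\mu_\zeta .\qedhere
\]
\end{proof}

Let $\kappa_z$ be the function in \eqref{Kappa} for the leaf $(g_z,\eta_z)$ and the base point $\theta$. The properties of $L$ and \eqref{Grad} give, in $\St$ and a.e.\ on $\partial\St$,
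\begin{equation}\label{Dist}
\kappa_z^{-1}\le\frac{\ell_\sigma(G_\sigma z)}{\ell_\theta(z)}\le\kappa_z,\qquad \kappa_z^{-n-1}\le\frac{v_\sigma(G_\sigma z)}{v_\theta(z)}\le\kappa_z^{n+1}.
\end{equation}

\section{Complex interpolation}

We can now prove the main result.

\begin{theorem}\label{Main}
Let $\varphi_0,\varphi_1\in\CL$, $1\le p_0,p_1\le\infty$, $0<\theta<1$, and $1/p=(1-\theta)/p_0+\theta/p_1$. Then
\[
[A^{p_0}_{\varphi_0},A^{p_1}_{\varphi_1}]^\theta=A^p_{\varphi_\theta}
\]
with equivalent norms. If $p<\infty$, this space also equals $[A^{p_0}_{\varphi_0},A^{p_1}_{\varphi_1}]_\theta$.
\end{theorem}

\begin{proof}
Write $X_j=A^{p_j}_{\varphi_j}$. If $p<\infty$, the dilations $f_r$ are bounded functions, so $X_0\cap X_1$ is dense in $A^p_{\varphi_\theta}$. Hence the last assertion follows from the first and Theorem \ref{CB}.

\emph{The inclusion $[X_0,X_1]^\theta\subset A^p_{\varphi_\theta}$.} Let $f=G'(\theta)$, with $M\le1$ in the definition of the upper space. Consider the functions
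\[
F(\zeta,w)=\frac{G(\zeta+i\varepsilon)(rw)-G(\zeta)(rw)}{i\varepsilon},\qquad \varepsilon>0,\quad \tfrac12<r<1 .
\]
Each is bounded and continuous on $\overline\St\times\overline\Omega$, by the three lines theorem and \eqref{Point}. By \eqref{Dil}, $\|F(j+iy,\cdot)\|_{X_j}\lesssim1$. Since $F(\theta,\cdot)\to f$ pointwise as $\varepsilon\to0$ and $r\to1$, it suffices to prove that $\|F(\theta,\cdot)\|_{A^p_{\varphi_\theta}}\lesssim1$.

For $\zeta\in\partial\St$ put
\[
U_\zeta(z)=|F(\zeta,G_\zeta z)|\,e^{-\Phi_\zeta(G_\zeta z)}\,\kappa_z(\zeta)^{-n-1}.
\]
If $\Re\zeta=j$ and $p_j<\infty$, then \eqref{MA}, \eqref{Dist} and Lemma \ref{Flow} give
\[
\int U_\zeta^{p_j}\,dV\lesssim\int\big(|F(\zeta,\cdot)|^{p_j}e^{-p_j\varphi_j}\,v_\zeta\big)\circ G_\zeta\,d\mu_\theta\lesssim\|F(\zeta,\cdot)\|_{X_j}^{p_j}.
\]
Thus $\|U_\zeta\|_{L^{p_j}}\lesssim1$ for a.e.\ $\zeta$, and this is clear when $p_j=\infty$.

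The function $F(\zeta,g_z(\zeta))$ is bounded and holomorphic in $\zeta$. By \eqref{Harm} and \eqref{Kappa},
\[
\log|F(\theta,z)|-\varphi_\theta(z)\le\int\log U_\zeta(z)\,dm_\theta(\zeta)+C .
\]
Let $\overline U_j$ be the average of $U_\zeta$ over the line $\Re\zeta=j$, with respect to the normalized restriction of $m_\theta$. Jensen's inequality gives
\[
|F(\theta,\cdot)|e^{-\varphi_\theta}\lesssim\overline U_0^{\,1-\theta}\,\overline U_1^{\,\theta}.
\]
The inequalities of Minkowski and H\"older finish this part.

\emph{The inclusion $A^p_{\varphi_\theta}\subset[X_0,X_1]^\theta$.} Let $f$ have norm $1$, and put $u=|f|e^{-\varphi_\theta}$. Take $a(z)$ and $c_j(z)$ from Proposition \ref{Repr} for $\varphi_\theta$. By Theorem \ref{Closed}, we may choose one $a_*$ that serves all the $\Phi_\sigma$. Define
\[
\lambda_z(\sigma,w)=\eta_z(\sigma)\cdot(w-g_z(\sigma)),\qquad \gamma(\sigma)=p\Big(\frac{1-\sigma}{p_0}+\frac\sigma{p_1}\Big)-1,
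\]
with $\gamma=0$ if $p=\infty$. With $W_z$ as in Lemma \ref{Sector} and a large constant $A$, let
\[
Y_z=\frac{W_z}{t_\theta(z)}+\frac{t_\theta(z)}{W_z},\qquad O_z(\sigma)=\exp\big(A\,Y_z(\theta)-A\,Y_z(\sigma)\big).
\]
Then $O_z(\theta)=1$ and $\Re Y_z\asymp\kappa_z$. For a compact set $K\subset\Omega$, put
\[
F_K(\sigma,w)=\sum_{j=0}^n\int_Kf(z)e^{-\varphi_\theta(z)}u(z)^{\gamma(\sigma)}O_z(\sigma)\,e^{S_z(\sigma)+\lambda_z}B_j(a(z)\lambda_z)\,c_j(z)\,d\mu_\theta(z),
\]
the integrand being $0$ where $f(z)=0$. This function is holomorphic on $\St\times\Omega$. By Proposition \ref{Repr}, $F_K(\theta,w)\to f(w)$ as $K$ exhausts $\Omega$.

Fix $\sigma\in\St$, and let $1/q=(1-\Re\sigma)/p_0+\Re\sigma/p_1$. Apply Lemma \ref{Local} to $\Phi_\sigma$ at the point $G_\sigma z$. By \eqref{Dist}, the parameter $x=a(z)^2\ell_\sigma(G_\sigma z)$ satisfies $x+1/x\lesssim\kappa_z(\sigma)$. If $A$ is large, the factor $O_z$ absorbs the loss, and we get
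\[
\big|O_z(\sigma)\,e^{S_z(\sigma)+\lambda_z}B_j(a(z)\lambda_z)\big|\,e^{-\Phi_\sigma(w)}\lesssim e^{-\kappa_z(\sigma)}\,k_\sigma(w,G_\sigma z).
\]
Define $U$ by $U(G_\sigma z)=u(z)^{p/q}e^{-\kappa_z(\sigma)}$, where $p/q=1$ if $p=\infty$. By Lemma \ref{Flow},
\[
|F_K(\sigma,\cdot)|\,e^{-\Phi_\sigma}\lesssim T_\sigma U .
\]
If $p=\infty$, then $U\le1$. Otherwise, Lemma \ref{Flow} and \eqref{Dist} give
\[
\int U^q\,dV\asymp\int u^p\,e^{-q\kappa_z(\sigma)}\,v_\sigma(G_\sigma z)\,d\mu_\theta\lesssim\int u^p\,v_\theta\,d\mu_\theta\asymp1 .
\]
Lemma \ref{Schur} now shows that
\begin{equation}\label{Interior}
\|F_K(\sigma,\cdot)\|_{A^q_{\Phi_\sigma}}\lesssim1,\qquad\text{uniformly in }\sigma\text{ and }K .
\end{equation}

By \eqref{Point}, the functions $F_K$ are uniformly bounded on $\St\times K'$ for each compact $K'\subset\Omega$. A subsequence converges to a holomorphic function $F$ that satisfies \eqref{Interior} and $F(\theta,\cdot)=f$. By the theorems of Fatou and Vitali, for a.e.\ $y$ the boundary value $F(j+iy,\cdot)$ exists as a locally uniform limit. Since $\Phi_\sigma\to\varphi_j$, \eqref{Interior} gives $\|F(j+iy,\cdot)\|_{X_j}\lesssim1$.

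Finally, $F(\cdot,w)$ is the Poisson integral of its boundary values. Split this integral between the two lines. By Minkowski's inequality, $F$ is the sum of two bounded harmonic functions with values in $X_0$ and in $X_1$. Hence $F$ is a bounded holomorphic function with values in $X_0+X_1$. Its primitive $G$ is Lipschitz, so it extends to $\overline\St$, and
\[
G(j+iy')-G(j+iy)=i\int_y^{y'}F(j+is,\cdot)\,ds .
\]
The right side has norm $O(|y'-y|)$ in $X_j$. Since $G'(\theta)=f$, the proof is complete.
\end{proof}

\section{The Stein--Weiss formula}

We now determine when the geodesic can be replaced by the straight line
\[
\psi=(1-\theta)\varphi_0+\theta\varphi_1 .
\]
Recall that $\varphi_\theta\le\psi$. Let $N_z(h)$ be the sum of the two norms $|h|_z$ attached to $\varphi_0$ and $\varphi_1$.

\begin{theorem}\label{SW}
Under the hypotheses of Theorem \ref{Main}, the following are equivalent:
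\begin{enumerate}
\item[(i)] $[A^{p_0}_{\varphi_0},A^{p_1}_{\varphi_1}]^\theta=A^p_\psi$;
\item[(ii)] $\psi-\varphi_\theta$ is bounded;
\item[(iii)] $|\partial(\varphi_1-\varphi_0)(z)\cdot h|\lesssim N_z(h)$ for all $z\in\Omega$ and $h\in\C^n$.
\end{enumerate}
\end{theorem}

In the disk, (iii) says that $\min(\tau_0,\tau_1)\,|\nabla\log(\omega_0/\omega_1)|$ is bounded.

\begin{proof}
Theorem \ref{Main} shows that (ii) implies (i).

Assume (i), and put $\beta(z)=\sup\{|(\xi_1-\xi_0)(z)\cdot h|:N_z(h)\le1\}$. Choose $k\in H^\infty(\St)$ with $|k|\le1$, $k(\theta)=0$ and $\int_{\Re\zeta=1}k\,dm_\theta\ne0$. Test \eqref{Geo} on the disks $z+kh$ with $N_z(h)\le\delta$. By Lemma \ref{Geom}(a), we get $\psi-\varphi_\theta\ge c\beta-C$. The same lemma gives $\beta(w)\ge c\beta(z)-C$ on the ball $E=\{w:N_z(w-z)\le\delta\}$.

For a small fixed $a>0$, consider
\[
f(w)=e^{\psi(z)+2\partial\psi(z)\cdot(w-z)}\prod_{j=0,1}B_0\big(a\,\ell_j(z)^{-1/2}\,\xi_j(z)\cdot(w-z)\big).
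\]
Lemma \ref{Local}, applied to $(1-\theta)\varphi_0$ and $\theta\varphi_1$, gives $|f|e^{-\psi}\lesssim(1+N_z(w-z))^{-M}$. On $E$ we have $|f|e^{-\psi}\gtrsim1$. Hence
\[
\|f\|_{A^p_\psi}\lesssim V(E)^{1/p},\qquad \|f\|_{A^p_{\varphi_\theta}}\gtrsim e^{c\beta(z)}V(E)^{1/p}.
\]
By (i), Theorem \ref{Main} and the closed graph theorem, the two norms are equivalent. So $\beta$ is bounded, which is (iii).

Assume (iii). To prove (ii) we may take $z$ close to $\partial\Omega$; all the quantities below are evaluated at $z$. By the Hahn--Banach theorem,
\[
\xi_1-\xi_0=e+b_0\xi_0+b_1\xi_1,\qquad |e|\lesssim\sqrt{t_0+t_1},\qquad |b_j|\lesssim\ell_j^{-1/2}.
\]
Since $t_j$ and $\ell_j$ are large, it follows that $t_0\asymp t_1$. Write $t=t_0$ and $\ell=\ell_0$. Then $\xi_1=\exp(b)\,\xi_0+O(\sqrt t)$ for some complex $b=O(\ell^{-1/2})$. Define
\[
\eta(\zeta)=\exp(i\zeta\Im b)\,\xi_0 .
\]
At $\zeta=j+iy$ we have $\eta=\Lambda(\xi_j+e_j)$, where $\Lambda>0$, $|\log\Lambda|\lesssim(1+|y|)/\sqrt\ell$ and $|e_j|\lesssim\sqrt t$.

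Let $\varphi_j^*(\nu)=\sup_w(\Re\nu\cdot w-\varphi_j(w))$ be the Legendre transform. It is locally $C^{1,1}$ on $\C^n$, and its Hessian is the inverse of that of $\varphi_j$. So the lower bound in \eqref{Class} gives
\[
\nabla^2\varphi_j^*(\nu)[e+s\nu,e+s\nu]\lesssim\frac{|e|^2}{1+|\nu|}+s^2L(1+|\nu|),\qquad e\in\C^n,\ s\in\mathbb R .
\]
For $0\le x\le1$, put $\nu_x=(1-x)\xi_j+x\eta$ and $\Lambda_x=1-x+x\Lambda$. Then $|\nu_x|\asymp\Lambda_xt$, and
\[
\eta-\xi_j=\frac{\Lambda}{\Lambda_x}\,e_j+\frac{\Lambda-1}{\Lambda_x}\,\nu_x .
\]
Taylor's formula along this segment yields
\begin{align*}
R(\zeta)&:=\varphi_j^*(\eta)-\varphi_j^*(\xi_j)-\Re(\eta-\xi_j)\cdot z\\
&\lesssim\max(\Lambda,1/\Lambda)^5\,(1+\ell\log^2\Lambda)\lesssim e^{|y|}(1+y^2).
\end{align*}
For every disk $g$ with $g(\theta)=z$, the definition of $\varphi_j^*$ gives
\[
\varphi_j(g(\zeta))\ge\varphi_j(z)+\Re\eta(\zeta)\cdot(g(\zeta)-z)-R(\zeta).
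\]
The density of $m_\theta$ is $O(e^{-\pi|y|})$. Hence $\int R\,dm_\theta\lesssim1$, and $\eta\cdot(g-z)$ is an $H^1$ function vanishing at $\theta$. Integrating, we obtain $\varphi_\theta(z)\ge\psi(z)-C$.
\end{proof}

\begin{coro}
Let $\omega=e^{-2\varphi}$ with $\varphi\in\CL$, and let $1\le p_0<p_1<\infty$. Then $[A^{p_0}(\omega),A^{p_1}(\omega)]_\theta$ is a proper subspace of $A^p(\omega)$.
\end{coro}

\begin{proof}
Take $\varphi_j=2\varphi/p_j$, so that $A^p_\psi=A^p(\omega)$. For $h=\overline{\xi(z)}$, the quotient of the two sides of (iii) is comparable to $\sqrt{\ell(z)}$ near $\partial\Omega$. This is unbounded.
\end{proof}

\section{Exponential and radial weights}

In two cases the geodesic can be computed. The first includes the example in the introduction.

\begin{theorem}
Let $\Omega$ and $\rho$ be as in \eqref{Strong}. Let $\varphi_j=a_j\rho^{-\alpha}$, where $0<\alpha\le1$ and $a_0,a_1\in C^2(\overline\Omega)$ are positive. Then the conclusion of Theorem \ref{Main} holds with $\varphi_\theta$ replaced by $a_\theta\rho^{-\alpha}$, where
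\[
a_\theta^{1/(1+\alpha)}=(1-\theta)\,a_0^{1/(1+\alpha)}+\theta\,a_1^{1/(1+\alpha)}.
\]
\end{theorem}

\begin{proof}
It suffices to show that $\varphi_\theta-a_\theta\rho^{-\alpha}$ is bounded near $\partial\Omega$. Fix $z$, and put $d=\rho(z)$ and $X(w)=d+d\rho(z)(w-z)$. Since $\rho(w)\le X(w)-c|w-z|^2$ and $a_j$ is Lipschitz,
\[
a_j(w)^{-1/\alpha}\rho(w)\le a_j(z)^{-1/\alpha}\big(X+C|w-z|X-c|w-z|^2\big)\le a_j(z)^{-1/\alpha}X(1+C'X).
\]
As $\alpha\le1$, this gives $\varphi_j(w)\ge a_j(z)X(w)^{-\alpha}-C$. Every disk with $g(\theta)=z$ has $\int X(g)\,dm_\theta=d$. By H\"older's inequality,
\[
\int a_{\Re\zeta}(z)\,X(g)^{-\alpha}\,dm_\theta\ge a_\theta(z)\,d^{-\alpha},
\]
and the lower bound follows.

For the upper bound, put $x_j=(a_j(z)/a_\theta(z))^{1/(1+\alpha)}$, so that $(1-\theta)x_0+\theta x_1=1$. Choose $\nu\in\C^n$ with $2\partial\rho(z)\cdot\nu=1$ and $|\nu|\lesssim1$. For a large constant $A$ and small $d$, let
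\[
Y(\zeta)=d\,(x_1-x_0)(\zeta-\theta),\qquad g=z+\frac{Y}{1+AY}\,\nu .
\]
On the line $\Re\zeta=j$ we have $\Re Y=d(x_j-1)$, and Taylor's formula gives
\[
\rho(g)\ge d+\frac{\Re Y+(A-C)|Y|^2}{|1+AY|^2}\ge d+\frac{d\,(x_j-1)}{|1+AY|^2}.
\]
Thus $\rho(g)\gtrsim d$ and $\rho(g)\ge d(x_j-C|Y|)$. It follows that
\[
\varphi_j(g)\le a_j(z)(dx_j)^{-\alpha}(1+C|Y|).
\]
Since $\int|Y|\,dm_\theta\lesssim d$, we get $\varphi_\theta(z)\le a_\theta(z)d^{-\alpha}+Cd^{1-\alpha}$.
\end{proof}

The second case shows that the two weights in Theorem \ref{Main} must be attached to comparable functions $L$.

\begin{proposition}\label{Radial}
Let $\varphi_j\in\mathcal C(L_j)$ be radial functions on $\D$. Then
\[
\varphi_\theta(r)=\inf\{(1-\theta)\varphi_0(r_0)+\theta\varphi_1(r_1):\ r_0^{1-\theta}r_1^\theta=r\},\qquad 0<r<1 .
\]
If $p_0,p_1<\infty$, then \eqref{Formula} holds if and only if $L_0\asymp L_1$.
\end{proposition}

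\begin{proof}
The disks $z\exp(b(\zeta-\theta))$ with $b$ real give the inequality $\le$. For $m\ge0$ put $H_j(m)=\sup_r(m\log r-\varphi_j(r))$. Since $\log|g|$ is subharmonic,
\[
\varphi_\theta(r)\ge m\log r-H_\theta(m),\qquad H_\theta=(1-\theta)H_0+\theta H_1 .
\]
The functions $\varphi_j(e^x)$ are convex. So, by Legendre duality, the supremum over $m$ equals the infimum in the statement. This proves the formula, and shows that $H_\theta$ is the Legendre transform of $\varphi_\theta(e^x)$.

If $L_0\asymp L_1$, Theorem \ref{Main} applies. Conversely, put $L_\theta=\max(L_0,L_1)$. By \eqref{Class}, $H_s''(m)\asymp L_s(m)/m^2$ for large $m$ and $s\in\{0,\theta,1\}$. Consider the concave function $mx-\varphi_s(e^x)$. Within distance $\sqrt{L_s(m)}/m$ of its maximum point, its second derivative is comparable to $-m^2/L_s(m)$. Hence
\[
\|z^m\|_{A^q_{\varphi_s}}\asymp e^{H_s(m)}\big(\sqrt{L_s(m)}/m\big)^{1/q}.
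\]
The interpolation norm of $z^m$ is at most $\|z^m\|_{X_0}^{1-\theta}\|z^m\|_{X_1}^\theta$. So \eqref{Formula} implies
\[
L_\theta^{1/p}\lesssim L_0^{(1-\theta)/p_0}L_1^{\theta/p_1},
\]
and this forces $L_0\asymp L_1$.
\end{proof}

\section{Weighted Fock spaces}

The argument also works on $\C^n$, where it is simpler. Let $F^p_\varphi$ be the space of entire functions with $fe^{-\varphi}\in L^p(\C^n)$. Define $\varphi_\theta$ by \eqref{Geo}, with $g\in H^2(\St,\C^n)$.

\begin{theorem}\label{Fock}
Let $\varphi_0,\varphi_1\in C^{1,1}(\C^n)$ satisfy $\nabla^2\varphi_j[h,h]\asymp|h|^2$, and let $1\le p_0,p_1\le\infty$. Then
\[
[F^{p_0}_{\varphi_0},F^{p_1}_{\varphi_1}]^\theta=F^p_{\varphi_\theta}
\]
with equivalent norms. If $1<p_0<\infty$ or $1<p_1<\infty$, the same holds for the lower method.
\end{theorem}

\begin{proof}
Here $D_j(w,z)\asymp|w-z|^2$. We follow the previous proofs with $|h|_z=|h|$ and with $v$ and $\kappa$ replaced by $1$.

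The functional in \eqref{Geo} is coercive on $H^2$, so it has a minimizer $g$. Now $\eta=\xi_\zeta(g)\in L^2$, and every $g+\varepsilon k$ with $k\in H^\infty$, $k(\sigma)=0$, is a competitor. Hence $\eta\in H^2$, and Lemma \ref{Leaves} holds with leaves in $H^2\times H^2$. Take $\tilde g=g+e$ in \eqref{Breg} for the upper bound, and use $\int|\tilde g-g|^2dm_\sigma\ge|\tilde g(\sigma)-g(\sigma)|^2$ for the lower bound. This gives \eqref{Grad} and $D_\sigma(w,z)\asymp|w-z|^2$, uniformly in $\sigma$. The proofs of the convergence $\Phi_\sigma\to\varphi_j$ and of Lemma \ref{Flow} are unchanged; the function $W$ is not needed, since $\xi_\sigma$ is globally Lipschitz.

In the first inclusion we take $r=1$. Then $\log|F(\zeta,w)|\le C(1+|w|^2)$. Since $g_z\in H^2$, the function $F(\zeta,g_z(\zeta))$ lies in the Smirnov class. So the Poisson inequality for its logarithm holds, and the proof goes on as before.

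In the second inclusion we apply Theorem \ref{BAth} with $Q=\xi_\theta$ and cutoffs $\chi(z/R)$. The remainder tends to $0$, because $|f(z)e^{\xi_\theta(z)\cdot(w-z)}|\lesssim e^{\varphi_\theta(w)-c|w-z|^2}$. Thus
\[
f(w)=\Big(\frac2\pi\Big)^n\int f(z)\,e^{\xi_\theta(z)\cdot(w-z)}\,d\mu_\theta(z).
\]
Define $F_K$ from this formula, omitting $O_z$ and $B_j$. The kernel $k_\sigma$ is replaced by $e^{-c|w-z|^2}$, which is bounded on every $L^q$. The rest is identical. The last assertion follows from Theorem \ref{CB}.
\end{proof}

For $\varphi_j=a_j|z|^2$, the leaves are $z\exp(b(\zeta-\theta))$ with $e^{2b}=a_0/a_1$. We get $\varphi_\theta=a_0^{1-\theta}a_1^\theta|z|^2$, which is the formula of \cite{JPR}.

\section{Concluding remarks}

Convexity is essential in our proof, and we do not cover all the subharmonic weights of \cite{AP}. Without convexity, geodesics between smooth potentials can degenerate \cite{XY}. It would be interesting to know whether \eqref{Formula} is then equivalent to a suitable nondegeneracy of the geodesic. We also leave open the description of the interpolation space when $L_0$ and $L_1$ are not comparable, for example for the weights \eqref{Exp} with two different values of $\alpha$. By Proposition \ref{Radial}, the answer must in general differ from \eqref{Formula}.

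\begin{thebibliography}{99}

\bibitem{AP} H. Arroussi and J. Pau, \emph{Reproducing kernel estimates, bounded projections and duality on large weighted Bergman spaces}, J. Geom. Anal. 25 (2015); arXiv:1309.6072.

\bibitem{Bergh} J. Bergh, \emph{On the relation between the two complex methods of interpolation}, Indiana Univ. Math. J. 28 (1979), 775--777.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{Be1} B. Berndtsson, \emph{Positivity of direct image bundles and convexity on the space of K\"ahler metrics}, J. Differential Geom. 81 (2009); arXiv:math/0608385.

\bibitem{BA} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982), no. 3, 91--110.

\bibitem{BCKR} B. Berndtsson, D. Cordero-Erausquin, B. Klartag and Y. A. Rubinstein, \emph{Complex interpolation of $\mathbb R$-norms, duality and foliations}, J. Eur. Math. Soc. 22 (2020); arXiv:1607.06306.

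\bibitem{CP} O. Constantin and J. A. Pel\'aez, \emph{Boundedness of the Bergman projection on $L^p$ spaces with exponential weights}, Bull. Sci. Math. 139 (2015); arXiv:1309.6071.

\bibitem{CMW} M. Cwikel, J. E. McCarthy and T. H. Wolff, \emph{Interpolation between weighted Hardy spaces}, Proc. Amer. Math. Soc. 116 (1992), 381--388.

\bibitem{DW} T. Darvas and K.-R. Wu, \emph{Griffiths extremality, interpolation of norms, and K\"ahler quantization}, arXiv:1910.01782.

\bibitem{Do} S. K. Donaldson, \emph{Symmetric spaces, K\"ahler geometry and Hamiltonian dynamics}, Amer. Math. Soc. Transl. Ser. 2, 196 (1999), 13--33.

\bibitem{DHWW} Y. Duan, J. Hong, S. Wang and Z. Wang, \emph{Localization and weighted theory on the Bergman spaces}, arXiv:2609.27713.

\bibitem{Fi} S. Finski, \emph{Geometric quantization on big line bundles}, arXiv:2512.10466.

\bibitem{Hu} J. Hu, \emph{A metric lower bound estimate for geodesics in the space of K\"ahler potentials}, arXiv:2208.13651.

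\bibitem{HLS} Z. Hu, X. Lv and A. Schuster, \emph{Bergman spaces with exponential weights}, J. Funct. Anal. 276 (2019), 1402--1429.

\bibitem{JPR} S. Janson, J. Peetre and R. Rochberg, \emph{Hankel forms and the Fock space}, Rev. Mat. Iberoamericana 3 (1987), 61--138.

\bibitem{PTW} J. Peetre, S. Thangavelu and N.-O. Wallin, \emph{Generalized Fock spaces, interpolation, multipliers, circle geometry}, Rev. Mat. Iberoamericana 12 (1996), 63--110.

\bibitem{PS} D. H. Phong and J. Sturm, \emph{The Monge--Amp\`ere operator and geodesics in the space of K\"ahler potentials}, Invent. Math. 166 (2006), 125--149.

\bibitem{Ro} R. Rochberg, \emph{Interpolation of Banach spaces and negatively curved vector bundles}, Pacific J. Math. 110 (1984), 355--376.

\bibitem{Se} S. Semmes, \emph{Complex Monge--Amp\`ere and symplectic manifolds}, Amer. J. Math. 114 (1992), 495--550.

\bibitem{XY} X. Xiao and Q. Yao, \emph{Spatial degeneracy along weak geodesics in the space of K\"ahler potentials}, arXiv:2611.00744.

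\bibitem{ZZ} R. Zhao and K. Zhu, \emph{Theory of Bergman spaces in the unit ball of $\C^n$}, M\'em. Soc. Math. Fr. 115 (2008); arXiv:math/0611093.

\end{thebibliography}

\end{document}
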